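# Double robustness forces a mixed bias: a classification of pointwise doubly robust parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotnitzky, Smucler and Robins characterized the parameters whose one-step estimator has bias exactly $E[S(a'-a)(b'-b)]$. We remove the assumption on the form of the bias. In a smooth nonparametric setting, we assume only that the bias vanishes when one of the two nuisance functions is correct at each covariate value, and we determine all such parameters locally. They are described by a rank-one condition involving three linear feedback operators. The mixed bias class has no feedback, the longitudinal g-formula has nilpotent feedback, and other choices give new doubly robust parameters. We also settle the question of Rotnitzky, Smucler and Robins on uniqueness of the nuisance functions. For averages of functions of a regression, we settle their question of which parameters admit a rate doubly robust estimator of any kind.

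## 1. Previous results and what is new

Let $\chi(p)$ be a parameter in a nonparametric model, with influence function $\chi^1_p$, and put $\phi_p=\chi(p)+\chi_p^1$. The one-step estimator based on a working law $p'$ is $\mathbb P_n\phi_{p'}$. Its bias is
$$R(p,p')=E_p\phi_{p'}-\chi(p).$$
Rotnitzky, Smucler and Robins [1], henceforth RSR, say that $\chi$ has the *mixed bias property* if, for a known statistic $S$,
$$R(p,p')=E_p\big[S\,\{a_{p'}(Z)-a_p(Z)\}\{b_{p'}(Z)-b_p(Z)\}\big].\tag{1}$$
Their main theorem states that, when $a$ and $b$ can be perturbed freely, (1) implies
$$\phi_p=Sa_pb_p+m_1(O,a_p)+m_2(O,b_p)+S_0\tag{2}$$
with $m_1,m_2$ linear. This class contains those of [2] and [3]. RSR leave two questions open: is the triplet $(S,a,b)$ unique, and which parameters admit rate doubly robust estimators?

Related work falls into three groups.

* **Other sufficient conditions.** These cover sequentially robust and nested functionals [4, 5, 6], nuisances solving integral equations [7], and nonlinear dependence on a finite-dimensional regression [8].
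* **Criteria for a given parametrization.** Robins and Rotnitzky [9] and Ying [10] give tangent-space conditions for double robustness. Chernozhukov et al. [11] characterize it by affinity of an orthogonal moment in its first step. These criteria do not determine which parameters satisfy them.
* **Lower bounds.** In the structure-agnostic model of [12], Jin and Syrgkanis [13] find sharp rates for linear functionals of a generalized regression. Their nuisance pair is fixed as the regression and its weighted Riesz representer.

To my knowledge, none of these works derives the form of the parameter from robustness alone. This paper proves the following.

1. **Classification (Theorem 1).** We replace (1) by the qualitative condition that $R(p,p')=0$ whenever $(a_{p'}-a_p)(b_{p'}-b_p)=0$. We obtain a necessary and sufficient normal form for $\chi$, its influence function, and an exact product formula for its bias. The class is strictly larger than that of RSR (Section 6).
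2. **Uniqueness (Theorem 2).** The triplet in (1) is unique up to pointwise affine changes and pointwise interchange of $a$ and $b$.
3. **Arbitrary estimators (Theorem 3).** For $\chi=E[F\{E(Y\mid Z)\}]$, we determine exactly when a rate doubly robust estimator exists.

Theorem 1 is local and assumes smoothness, which RSR do not need for their exact identity. It does not cover biases that pair the two errors at different points, as in [7]. Outside the class of Theorem 3, RSR's second question remains open for estimators other than the one-step estimator.

The guiding idea is the classical fact that a doubly ruled surface is a plane or a quadric [14]. We do not use that fact in the proofs.

## 2. The classification

Let $\nu$ be a probability measure on the sample space. Put $X=L^\infty(\nu)$ and $X_0=\{x\in X:\int x\,d\nu=0\}$. The model $\mathcal M$ is a relatively open subset of $1+X_0$ consisting of densities bounded away from zero.

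The nuisances $a_p,b_p$ belong to the algebra $\mathcal E=L^\infty(\mathcal Z,\mu)$, where $\mu$ is a finite measure. Usually $\mathcal Z$ is the range of a covariate and $\mu$ is its law under $\nu$. A disjoint union of such spaces accommodates several pairs of nuisances. Smooth means infinitely Fréchet differentiable. We assume the following.

* **(R1) Smoothness.** The maps $\chi,a,b$ are smooth, and $p\mapsto\chi^1_p$ is continuous into $L^2(\nu)$.
* **(R2) Local variation independence.** At each $p$, the derivative $(da,db):X_0\to\mathcal E^2$ has a bounded linear right inverse $J_p$.
* **(R3) No redundant nuisance.** If $d^2\chi[x,\cdot]=0$ at $p$, then $da[x]=db[x]=0$ at $p$.
* **(R4) $L^2$ bounds.** Locally uniformly in $p$, we have $|d^2\chi[x,y]|\le C\|x\|_2\|y\|_2$ and $\|J_p(h,k)\|_2\le C(\|h\|_2+\|k\|_2)$.

Condition (R2) plays the role of RSR's Condition 1, and (R3) that of their condition $E(S\mid Z)\ne0$. For example, all four hold for the mean of a bounded outcome missing at random, if its conditional variance is bounded below and the propensity is bounded away from 0 and 1.

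A *pointwise reparametrization* of $a$ near $p_0$ is a map $\alpha_p(z)=\psi(z,a_p(z)-a_{p_0}(z))$. Here $\psi(z,t)$ is measurable in $z$ and smooth for small $t$, each $t$-derivative is uniformly bounded, and $|\partial_t\psi|$ is bounded away from zero. We identify each $h\in\mathcal E$ with the operator of multiplication by $h$.

**Definition.** A *rank-one system* for $\chi$ consists of

* continuous affine maps $L_0,L_1,L_2$ of $p$ into $\mathcal E$, and a continuous affine function $\ell$;
* bounded linear operators $K_0,K_1,K_2$ on $\mathcal E$, and a bounded linear functional $\omega$ on $\mathcal E$;
* smooth $\mathcal E$-valued maps $\sigma_p,\alpha_p,\beta_p$.

With $\lambda=\sigma\alpha\beta$, they must satisfy
$$\sigma=L_0p+K_0\lambda,\qquad \sigma\alpha=L_1p+K_1\lambda,\qquad \sigma\beta=L_2p+K_2\lambda,\qquad \chi(p)=\ell(p)+\omega(\lambda_p),\tag{3}$$
and the operator $\Lambda_p=I-\beta_pK_1-\alpha_pK_2+\alpha_p\beta_pK_0$ must be invertible. We write $\zeta_p=\omega\circ\Lambda_p^{-1}$.

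The name reflects the pointwise equation
$$\det\begin{pmatrix}L_0p+K_0\lambda&L_2p+K_2\lambda\\ L_1p+K_1\lambda&\lambda\end{pmatrix}=0.$$
Suppose $L_0p_0=1$ and $L_1p_0=L_2p_0=0$. Then the $\lambda$-derivative of this determinant at $(p_0,0)$ is the identity. By the implicit function theorem, *every* such choice of $L_j,K_j,\ell,\omega$ defines a rank-one system near $p_0$. There are no compatibility conditions.

**Theorem 1.** Assume (R1)–(R4) and fix $p_0\in\mathcal M$. If one of the following holds on some neighbourhood of $p_0$, then so do the others.

**(i) Rate robustness of the one-step estimator.** For every $p$ and every deterministic sequence $p_n\to p$ with
$$\|(a_{p_n}-a_p)(b_{p_n}-b_p)\|_{L^1(\mu)}=o(n^{-1/2}),$$
we have $\mathbb P_n\phi_{p_n}-\chi(p)=O_P(n^{-1/2})$ under $p$.

**(ii) Pointwise double robustness.** $R(p,p')=0$ whenever $(a_{p'}-a_p)(b_{p'}-b_p)=0$ almost everywhere.

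**(iii) Normal form.** $\chi$ has a rank-one system in which $\alpha,\beta$ are pointwise reparametrizations of $a,b$, and $(\sigma,\alpha,\beta)=(1,0,0)$ at $p_0$.

In that case $\zeta_p$ is integration against a function that is bounded uniformly for $p$ near $p_0$, and
$$E_p\phi_{p'}=\ell(p)+\zeta_{p'}\big(\beta_{p'}L_1p+\alpha_{p'}L_2p-\alpha_{p'}\beta_{p'}L_0p\big),\tag{4}$$
$$R(p,p')=-\zeta_{p'}\big(\sigma_p\,(\alpha_{p'}-\alpha_p)(\beta_{p'}-\beta_p)\big).\tag{5}$$

Formula (4) determines the influence function. If $\ell(p)=E_pS_0$ and $\int h\,L_jp\,d\mu=E_pL_j^*(h)$, it reads
$$\phi=S_0+L_1^*(\zeta\beta)+L_2^*(\zeta\alpha)-L_0^*(\zeta\alpha\beta),$$
which generalizes (2). Formula (5) shows that an exact product bias, which RSR assume, is a consequence of pointwise double robustness.

## 3. Proof of Theorem 1

In Sections 3 and 4 we usually suppress $p$. Subscripts $x,y,v,e,f$ on a map denote derivatives in constant directions, so that $a_{xy}=d^2a[x,y]$. Put
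$$g(x,y)=a_xb_y+a_yb_x,\qquad H_a=\ker db,\qquad H_b=\ker da.$$
By (R2), $H_a+H_b=X_0$. The vectors $e=J_p(1,0)\in H_a$ and $f=J_p(0,1)\in H_b$ satisfy $a_e=b_f=1$. When smooth dependence on $p$ is needed, we use the right inverse $J_{p_0}\{(da,db)_pJ_{p_0}\}^{-1}$. For a measurable set $D\subset\mathcal Z$, let
$$c^D=1_Da+1_{D^c}b.$$
By (R2) this is a submersion, so its level sets are smooth manifolds.

**Lemma 1.** Every rank-one system satisfies (4) and (5).

*Proof.* Write primes for values at $p'$. Expanding and using (3),
$$\sigma(\alpha-\alpha')(\beta-\beta')=\Lambda'\lambda-(\beta'L_1p+\alpha'L_2p-\alpha'\beta'L_0p).\tag{6}$$
Apply $\zeta'$. Then $\chi(p)$ minus the right side of (4) equals $\zeta'(\sigma(\alpha-\alpha')(\beta-\beta'))$, which is $O(\|p-p'\|^2)$. So the right side of (4) is the affine function tangent to $\chi$ at $p'$. That function is $p\mapsto E_p\phi_{p'}$. ∎

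**Lemma 2.**

(a) If $T$ is a bounded operator on $\mathcal E$ and $Tk$ vanishes wherever $k$ does, then $T$ is multiplication by $T1$.

(b) If a bounded bilinear form satisfies $G(h,k)=0$ whenever $hk=0$, then $G(h,k)=G(1,hk)$.

(c) If a bounded operator satisfies $T(hk)=hTk+kTh$, then $T=0$.

*Proof.* Indicators span a dense subspace of $\mathcal E$. In (a), $T1=T1_D+T1_{D^c}$ gives $T1_D=1_DT1$. In (b), $G(1_D,k)=G(1_D,1_Dk)=G(1,1_Dk)$. In (c), $T1_D=2\cdot1_DT1_D$ gives $T1_D=0$. ∎

The main work is the following statement, proved in Section 4.

**Proposition 3.** Let $\chi,a,b$ be smooth on an open subset of an affine Banach space and satisfy (R2). Suppose that at every point:

* **(H1)** $\chi_{xy}=w(g(x,y))$ for a bounded linear functional $w$ on $\mathcal E$ that is *faithful*: if $w(hk)=0$ for all $k$, then $h=0$.
* **(H2)** For every $D$, $c^D_{xy}=0$ whenever $c^D_x=c^D_y=0$.

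Then (iii) holds near any point $p_0$, with $\omega$ equal to $w$ at $p_0$.

*Proof of Theorem 1.*

**(iii) implies (i) and (ii).** Statement (ii) follows from (5). Expanding (5) to second order gives $\chi_{xy}=\zeta_p(\sigma\dot\alpha\dot\beta\,g(x,y))$, where $\dot\alpha,\dot\beta$ are the slopes of the reparametrizations. Take $x=J_p(h,0)$ and $y=J_p(0,k)$. Then (R4) gives
$$|\zeta_p(\sigma\dot\alpha\dot\beta\,hk)|\le C^3\|h\|_2\|k\|_2.$$
Every $u\in\mathcal E$ factors as $hk$ with $\|h\|_2\|k\|_2=\|u\|_1$, and $|\sigma\dot\alpha\dot\beta|$ is bounded below near $p_0$. Hence $|\zeta_p(u)|\le C'\|u\|_1$, so $\zeta_p$ has a uniformly bounded density. Now (5) gives
$$|R(p,p')|\le C''\|(a_{p'}-a_p)(b_{p'}-b_p)\|_1.$$
The variance of $\mathbb P_n\phi_{p_n}$ is $O(1/n)$ by (R1), so (i) follows.

**Each of (i) and (ii) implies the following property.**

> (W) Every $p$ has a neighbourhood in which $(a_{p'}-a_p)(b_{p'}-b_p)=0$ implies $R(p,p')=0$.

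For (ii) this is trivial. If (W) fails at $p$, there are $p^{(j)}\to p$ with zero product and $R(p,p^{(j)})\neq0$. Let $j(n)\to\infty$ so slowly that $\sqrt n\,|R(p,p^{(j(n))})|\to\infty$. Since the variance is $O(1/n)$, this contradicts (i).

**(W) implies (iii).** Fix $D$ and write $c=c^D$. The function
$$p'\mapsto R(p,p')=\chi(p')+d\chi(p')[p-p']-\chi(p)$$
vanishes near $p$ on the level set $\{c=c(p)\}$. Differentiating along that set,
$$d^2\chi(p')[y,\,p-p']=0\qquad\text{for all }y\in\ker dc(p').\tag{7}$$
Given $x\in\ker dc(p)$, choose a smooth curve $\gamma$ in the level set with $\gamma(0)=p$ and $\gamma'(0)=x$. In (7) take $p'=\gamma(t)$ and $y=\gamma'(t)$, divide by $t$, and let $t\to0$. This gives $\chi_{xx}=0$. By polarization, $d^2\chi$ vanishes on $\ker dc\times\ker dc$.

In particular, it vanishes on $H_a\times H_a$ and on $H_b\times H_b$. So for $x\in H_a$ and $y\in H_b$, the value $\chi_{xy}$ depends only on $(a_x,b_y)$. It is zero if $a_xb_y=0$, as one sees by taking $D=\{b_y\ne0\}$. Lemma 2(b) gives $\chi_{xy}=w(a_xb_y)$, and bilinearity gives $\chi_{xy}=w(g(x,y))$ for all $x,y$.

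If $w(hk)=0$ for all $k$, then $d^2\chi[J_p(h,0),\cdot]=0$, so $h=0$ by (R3). Thus (H1) holds at every point.

Next take $y=J_{p'}(1_{D^c}h,1_Dh)$ in (7). Then $c_y=0$ and $g(y,v)=hc_v$ for every $v$. Faithfulness gives $dc(p')[p-p']=0$. Taylor expansion at $p'=\gamma(t)$ now yields
$$0=c(p)-c(p')=\tfrac12t^2c_{xx}+o(t^2).$$
Polarization proves (H2), and Proposition 3 gives (iii). ∎

## 4. Proof of Proposition 3

For expressions trilinear in $(x,y,v)$, write $\equiv$ if their difference is symmetric in all three arguments. Third derivatives are $\equiv0$. We repeatedly use the rule
$$\gamma(x)G(y,v)+\gamma(y)G(x,v)\equiv-\gamma(v)G(x,y),$$
valid for $\gamma$ linear and $G$ symmetric bilinear. For example,
$$\partial_vg(x,y)\equiv-(a_{xy}b_v+b_{xy}a_v).\tag{8}$$
We always differentiate with constant directions first, and only then specialize them to vectors in $H_a$ or $H_b$ at the point considered. The *mirror image* of a statement is obtained by interchanging the roles of $a$ and $b$.

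### Step 1. Second derivatives of the nuisances

We construct bounded linear maps $\xi:X_0\to\mathcal E$ and $A,B:\mathcal E\to\mathcal E$, smooth in $p$, such that
$$\begin{aligned}a_{xy}&=-\xi(x)a_y-\xi(y)a_x+A\,g(x,y),\\ b_{xy}&=-\xi(x)b_y-\xi(y)b_x+B\,g(x,y).\end{aligned}\tag{9}$$

By (H2), $d^2b$ vanishes on $H_a\times H_a$. So for $y\in H_a$ and $v\in H_b$ we can write $b_{yv}=G(y,b_v)$, with $G$ bounded and bilinear. If $a_yk=0$, then (H2) with $D=\{k\neq0\}$ shows that $G(y,k)$ vanishes wherever $k$ does.

Suppose $y\in H_a$ and $a_y$ is an indicator $1_D$. Then
$$G(y,k)-G(e,a_yk)=G(y,1_{D^c}k)-G(e-y,1_Dk).$$
Both terms on the right vanish wherever $k$ does. By Lemma 2(a), the left side is a multiplication operator in $k$. Such $y$, including those with $a_y=0$, span a dense subspace of $H_a$, so the same holds for all $y\in H_a$.

Put $B=G(e,\cdot)-\frac12a_{ee}$. We obtain a bounded linear map $\xi:H_a\to\mathcal E$ with $\xi(e)=-\frac12a_{ee}$ and
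$$b_{yv}=-\xi(y)b_v+B(a_yb_v)\qquad(y\in H_a,\ v\in H_b).\tag{10}$$

Differentiating (H1) and using (8),
$$(\partial_vw)(g(x,y))-w(a_{xy}b_v+b_{xy}a_v)\equiv0.$$
Take $x,y\in H_a$ and $v\in H_b$ with $b_v=k$, and interchange $x$ and $v$. By (10),
$$w\big(\{a_{xy}+\xi(y)a_x\}k\big)=w\big(a_xB(a_yk)\big)-(\partial_xw)(a_yk).$$
The right side is unchanged if $(y,k)$ is replaced by $(e,a_yk)$. Faithfulness therefore gives
$$a_{xy}+\xi(y)a_x=\{a_{xe}+\xi(e)a_x\}a_y.$$
Setting $x=e$ gives $a_{ey}+\xi(e)a_y=-\xi(y)$. Substituting this back,
$$a_{xy}=-\xi(x)a_y-\xi(y)a_x\qquad(x,y\in H_a).\tag{11}$$

The mirror argument gives $A$ and a map $\tilde\xi:H_b\to\mathcal E$. For $y\in H_a\cap H_b$, both $\xi(y)$ and $\tilde\xi(y)$ equal $-a_{ey}$, by (11) and the mirror image of (10). So they extend to a single bounded linear map $\xi$ on $X_0$.

Now (9) holds on $H_a\times H_a$, $H_a\times H_b$ and $H_b\times H_b$, hence everywhere. The maps $\xi,A,B$ are smooth because they are given by formulas in $J_p$ and the first two derivatives of $a,b$.

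### Step 2. A transport equation

Define the operator $\Gamma(v)=\xi(v)+b_vA+a_vB$. Inserting (9) in (8) gives
$$\partial_vg(x,y)\equiv-\Gamma(v)g(x,y).\tag{12}$$

Call a smooth map $F$, with values in $\mathbb R$ or $\mathcal E$, *adapted* if $F_{xy}=W_F\,g(x,y)$ for a bounded linear map $W_F$ depending on $p$. Thus $\chi$ is adapted, with $W_\chi=w$. The map $W_F$ is smooth, since $W_Fh=d^2F[J_p(h,0),f]$.

Put $C(v)=\partial_vW_F-W_F\Gamma(v)$. By (12), $C(v)g(x,y)\equiv0$. For $x,v\in H_a$ it follows that
$$C(v)a_x=C(v)g(x,f)=C(f)g(x,v)=0.$$
So $C$ vanishes on $H_a$, and likewise on $H_b$. Every adapted map therefore satisfies
$$\partial_vW_F=W_F\Gamma(v).\tag{13}$$
Along a segment this is a linear differential equation. Hence **an adapted map on a ball is determined by its value, its derivative and $W_F$ at the centre.**

### Step 3. Third derivatives of the nuisances

For an operator-valued map $T$, put $\nabla_vT=\partial_vT-T\Gamma(v)+\xi(v)T$. Define
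$$M_v=\nabla_vA,\qquad N_v=\nabla_vB,$$
$$\Pi(v,x)=\partial_v\xi(x)+\xi(v)\xi(x),\qquad \Omega(x,v)=\Pi(x,v)-\Pi(v,x).$$
Thus $\Omega$ is the exterior derivative of $\xi$. Differentiate (9), and use (9) and (12) to simplify the result. This gives
$$\begin{aligned}T^a(v,x,y)&:=\Pi(v,x)a_y+\Pi(v,y)a_x-M_v\,g(x,y)\equiv0,\\ T^b(v,x,y)&:=\Pi(v,x)b_y+\Pi(v,y)b_x-N_v\,g(x,y)\equiv0.\end{aligned}$$
For the rest of this step let $x,y\in H_a$ and $v\in H_b$. Interchanging $v$ and $x$ in $T^b$ and in $T^a$ gives
$$N_x(a_yb_v)=\Pi(x,y)b_v,\tag{14}$$
$$M_x(a_yb_v)=\Omega(x,v)a_y-\Pi(v,y)a_x.\tag{15}$$

Put $Q=\Pi(e,e)$ and $\tilde Q=\Pi(f,f)$. By (14), $N_x$ is multiplication by $\Pi(x,e)$, and $\Pi(x,y)=\Pi(x,e)a_y$. In particular $\Pi(e,x)=Qa_x$. The equality $T^a(x,e,e)=T^a(e,x,e)$ then gives $\Pi(x,e)=Qa_x$. Together with the mirror statements, for $v'\in H_b$,
$$\Pi(x,y)=Qa_xa_y,\quad N_x=Qa_x,\qquad \Pi(v,v')=\tilde Qb_vb_{v'},\quad M_v=\tilde Qb_v.\tag{16}$$

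Put $\Omega_0=\Omega(e,f)$. Subtract from (15) its case $x=e$ multiplied by $a_x$:
$$(M_x-a_xM_e)(a_yb_v)=\{\Omega(x,v)-a_x\Omega(e,v)\}a_y.\tag{17}$$
Taking $v=f$ shows that $M_x-a_xM_e$ is multiplication by $\Omega(x,f)-a_x\Omega_0$. Taking $y=e$ then gives
$$\Omega(x,v)=a_x\Omega(e,v)+b_v\Omega(x,f)-a_xb_v\Omega_0.\tag{18}$$
The case $x=e$ of (15), and its mirror image, can be written as
$$\Pi(v,x)=a_x\Omega(e,v)-M_e(a_xb_v),\qquad \Pi(x,v)=-b_v\Omega(x,f)-N_f(a_xb_v).$$
Subtract the first from the second and add (18). The result is
$$\Omega(x,v)=T(a_xb_v),\qquad T:=\tfrac12(M_e-N_f-\Omega_0).$$
Now (18) says that $T(hk)=hTk+kTh-hk\Omega_0$. By Lemma 2(c), $T-\Omega_0=0$. Therefore
$$\Omega(x,v)=\Omega_0a_xb_v,\qquad M_e-N_f=3\Omega_0.\tag{19}$$

### Step 4. The form $\xi$ is closed

For arbitrary $x,v$, let
$$\mathcal R(x,v)=\partial_x\Gamma(v)-\partial_v\Gamma(x)+\Gamma(x)\Gamma(v)-\Gamma(v)\Gamma(x).$$
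Differentiating (13) for $w$ shows that $w\circ\mathcal R(x,v)=0$. Substitute $\partial_xA=M_x+A\Gamma(x)-\xi(x)A$, and the analogous formula for $B$, to get
$$\begin{aligned}\partial_x\Gamma(v)+\Gamma(x)\Gamma(v)={}&\Pi(x,v)+b_vM_x+a_vN_x\\&+\big[\Gamma(x)\Gamma(v)+\Gamma(v)\Gamma(x)-\xi(x)\Gamma(v)-\xi(v)\Gamma(x)+b_{xv}A+a_{xv}B\big].\end{aligned}$$
The bracket is symmetric in $x$ and $v$. By (19),
$$\mathcal R(e,f)=\Omega_0+M_e-N_f=4\Omega_0.$$
This is a multiplication operator, so faithfulness gives $\Omega_0=0$. Hence $\mathcal R(e,f)=0$, and $\Omega=0$ by (16) and (19).

Put $K=-M_e=-N_f$. Equations (15)–(17) and their mirror images now give, for all directions,
$$\Pi(x,y)=Qa_xa_y+\tilde Qb_xb_y+K\,g(x,y),\qquad N_v=a_vQ-b_vK.\tag{20}$$
By the Poincaré lemma, on a ball around $p_0$ we have $\xi=d\Xi$ with $\Xi(p_0)=0$. The map $\rho=\exp\Xi$ satisfies
$$\rho_x=\rho\,\xi(x),\qquad \rho_{xy}=\rho\,\Pi(x,y).\tag{21}$$

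### Step 5. $Q$ is a pointwise function of $a$

From (9),
$$\partial_v(a_xa_y)\equiv-a_va_{xy}\equiv-\xi(v)a_xa_y-a_vA\,g(x,y),$$
and the mirror formula holds for $b$. Differentiating (21), and using (12) and (20),
$$Q_va_xa_y+\tilde Q_vb_xb_y+\big(\nabla_vK-Qa_vA-\tilde Qb_vB\big)g(x,y)\equiv0.$$
Take $x=e$ and $y\in H_a$, and interchange $x$ and $v$. For $v\in H_a$ this gives $Q_v=Q_ea_v$. For $v\in H_b$ it gives $Q_va_y=(\nabla_eK-QA)(a_yb_v)$. Thus
$$\nabla_eK-QA=Q_f,\qquad Q_v=Q_ea_v+Q_fb_v\quad\text{for all }v.\tag{22}$$

On the other hand, the definition of $\nabla$ gives
$$(\nabla_x\nabla_v-\nabla_v\nabla_x)B=\Omega(x,v)B-B\,\mathcal R(x,v),$$
which vanishes at $(x,v)=(e,f)$. By (20), $\nabla_vB=a_vQ-b_vK$, so
$$\nabla_x\nabla_vB=a_{xv}Q-b_{xv}K+a_v\nabla_xQ-b_v\nabla_xK.$$
It follows that $\nabla_eK+\nabla_fQ=0$. Since $\nabla_fQ=Q_f-QA$, this says $\nabla_eK-QA=-Q_f$. Comparison with (22) gives $Q_f=0$. Hence
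$$Q_v=Q_ea_v\qquad\text{for all }v.$$

Subtract fixed functions so that $a=b=0$ at $p_0$. By (R2), $(a,b)$ are two of the coordinates in a chart onto a product of balls. Integrating the last identity along segments in this chart shows that $Q=\mathcal Q(a)$, and that $\mathcal Q(h)=\mathcal Q(h')$ on the set $\{h=h'\}$.

The curve $t\mapsto\mathcal Q(t\cdot1)$ is smooth in $L^\infty$. So, for small $t$, it has a version $q(z,t)$ that is smooth in $t$ with each derivative uniformly bounded. Indeed, one chooses versions of all derivatives at rational $t$, discards one null set so that the Taylor inequalities hold, and extends by continuity.

Then $\mathcal Q(h)(z)=q(z,h(z))$ for small simple functions $h$, and for all small $h$ by continuity. Thus $Q(z)=q(z,a(z))$. Likewise $\tilde Q(z)=\tilde q(z,b(z))$.

### Step 6. Construction of the system

For each $z$, let $\eta_0,\eta_1$ solve $\eta''+q(z,t)\eta=0$, with $(\eta_0,\eta_0')=(1,0)$ and $(\eta_1,\eta_1')=(0,1)$ at $t=0$. Define $\tilde\eta_0,\tilde\eta_1$ from $\tilde q$ in the same way. These functions are measurable in $z$ and have uniformly bounded $t$-derivatives. By Taylor's formula, composition with them is smooth on a ball in $\mathcal E$.

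For $i,j\in\{0,1\}$, put $\psi=\eta_i(a)\tilde\eta_j(b)$ and $F^{ij}=\rho\psi$. Write $\psi_1,\psi_2$ for the pointwise partial derivatives in $a,b$. By (9), (20) and (21),
$$F^{ij}_{xy}=\rho\Big[(\psi_{11}+Q\psi)a_xa_y+(\psi_{22}+\tilde Q\psi)b_xb_y+(\psi K+\psi_1A+\psi_2B+\psi_{12})\,g(x,y)\Big].$$
The first two terms vanish, so all four maps $F^{ij}$ are adapted. Set
$$\sigma=F^{00},\qquad \alpha=\eta_1(a)/\eta_0(a),\qquad \beta=\tilde\eta_1(b)/\tilde\eta_0(b).$$
The slopes of $\alpha,\beta$ are $\eta_0^{-2},\tilde\eta_0^{-2}$, so they are pointwise reparametrizations. Also $\sigma\alpha=F^{10}$, $\sigma\beta=F^{01}$ and $\lambda=F^{11}$. At $p_0$ we have $\lambda=0$, $d\lambda=0$ and $W_\lambda=I$.

By Step 2, every adapted map therefore satisfies
$$F(p)=F(p_0)+dF(p_0)[p-p_0]+W_F(p_0)\,\lambda_p,$$
because both sides are adapted and have the same data at $p_0$. Applying this to $\sigma,\sigma\alpha,\sigma\beta$ and $\chi$ gives (3). Finally, $\Lambda_{p_0}=I$, so $\Lambda_p$ is invertible near $p_0$. ∎

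## 5. Uniqueness of the mixed bias triplet

This section uses the model $\mathcal M$ but none of (R1)–(R4). Let $Z$ be a Euclidean covariate with law $\mu$ under $\nu$. For $q\in X$, put $s_q=E_\nu(Sq\mid Z)$.

Call a triplet $(S,a,b)$ satisfying (1) *admissible* if

* $S$ is bounded and each $|s_p|$, $p\in\mathcal M$, is bounded away from zero;
* $p\mapsto s_pa_p$ and $p\mapsto s_pb_p$ extend to linear maps $X\to L^2(\mu)$.

The second condition holds under the hypotheses of RSR's Theorem 2. Part (ii) of that theorem states that $\int hs_pa_p\,d\mu=-E_pm_2(O,h)$ for all $h\in L^2$, and likewise for $b$.

It also follows from (R1) and (R2). For small $k\in\mathcal E$, choose $p'$ with nuisances $(a_{p_0},b_{p_0}+k)$. Then (1) gives
$$\int ks_p(a_{p_0}-a_p)\,d\mu=E_p(\phi_{p'}-\phi_{p_0}),$$
which is linear in $p$.

**Theorem 2.** Let $(S,a,b)$ and $(S^*,a^*,b^*)$ be admissible triplets for the same parameter and the same covariate. Suppose that on no set of positive $\mu$-measure is $a_p$, or $b_p$, the same for all $p$. Then, after interchanging $a^*$ and $b^*$ on a fixed measurable set, there are functions $c_1,c_2,d_1,d_2$ of $z$, with $c_1c_2\ne0$ almost everywhere, such that for all $p\in\mathcal M$,
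$$a_p^*=c_1a_p+d_1,\qquad b_p^*=c_2b_p+d_2,\qquad S^*=S/\{c_1(Z)c_2(Z)\}.$$

All these transformations preserve (1). The nondegeneracy hypothesis is needed, because $b$ is arbitrary wherever $a$ is known.

*Proof.* Fix $p_0\in\mathcal M$ and put
$$T_p=s_p/s_{p_0},\qquad U_p=T_p(a_p-a_{p_0}),\qquad V_p=T_p(b_p-b_{p_0}).$$
These extend linearly to $X$. Define starred versions in the same way. By (1),
$$R(p,p_0)=\int s_{p_0}\frac{U_pV_p}{T_p}\,d\mu=\int s^*_{p_0}\frac{U^*_pV^*_p}{T^*_p}\,d\mu.$$
Both integrals are homogeneous of degree one, so they agree on a neighbourhood of $p_0$ in $X$. At $p=p_0+tq$, the first equals
$$t^2\int\frac{s_{p_0}U_qV_q}{1+tT_q}\,d\mu.\tag{23}$$
Comparing power series in $t$, for every $q\in X$ and every polynomial $\varphi$,
$$\int s_{p_0}U_qV_q\,\varphi(T_q)\,d\mu=\int s^*_{p_0}U^*_qV^*_q\,\varphi(T^*_q)\,d\mu.$$

Replace $q$ by $1_D(Z)p_0+tq$. The arguments of $\varphi$ become $1_D+tT_q$ and $1_D+tT_q^*$. For $j\in\{0,1\}$, choose $\varphi$ by Hermite interpolation so that $\varphi(r)=O(r^4)$ at 0 and $\varphi(r)=(r-1)^j+O((r-1)^4)$ at 1. The coefficient of $t^{2+j}$ on the left is then $\int_Ds_{p_0}U_qV_qT_q^j\,d\mu$. Since $D$ is arbitrary,
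$$s_{p_0}U_qV_qT_q^{\,j}=s^*_{p_0}U^*_qV^*_q(T^*_q)^j\quad\text{a.e.},\qquad j=0,1.\tag{24}$$

Choose $q_1,q_2,\dots$ whose images under $(U,V,T,U^*,V^*,T^*)$ are dense in the range of that map in the separable space $L^2(\mu)^6$. Outside one null set, (24) holds for all finite rational combinations $q=\sum t_iq_i$. So, for almost every $z$, it is an identity of polynomials in the $t_i$.

By hypothesis, the linear forms $U(z)$ and $V(z)$ in the $t_i$ are nonzero for almost every $z$. Unique factorization and the case $j=0$ give $U^*=c_1U$ and $V^*=c_2V$, possibly after an interchange, with $c_1c_2s^*_{p_0}=s_{p_0}$. The case $j=1$ gives $T^*=T$.

Interchange exactly where $U^*(z)$ is not proportional to $U(z)$. This set is measurable, and so are $c_1,c_2$, being ratios of coefficients. By density, the three relations hold for all $q\in X$.

Dividing by $T_p$ gives the claims about $a^*$ and $b^*$. Integrating $T_q=T^*_q$ for every $q$ gives $S/s_{p_0}(Z)=S^*/s^*_{p_0}(Z)$, which is the claim about $S^*$. ∎

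## 6. Examples

**No feedback: the RSR class.** For an admissible triplet with smooth bounded nuisances, take $\sigma=s_p$, $\alpha=a$, $\beta=b$, $\omega(h)=-\int h\,d\mu$ and $K_0=K_1=K_2=0$. Expanding $\chi(p)=E_p\phi_{p_0}-R(p,p_0)$ by (1) verifies (3). Formula (4) is then (2), written in expectation form.

**Nilpotent feedback: the g-formula.** Let $O=(W_1,D_1,W_2,D_2,Y)$, with binary treatments $D_j$, bounded $Y$ and a product reference measure. Let $f_1,d_1,f_2,d_2$ be the densities or subdensities of
$$W_1,\qquad (W_1,D_1=1),\qquad (W_1,D_1=1,W_2),\qquad (W_1,D_1=1,W_2,D_2=1).$$
Let $\mathcal Z$ be the disjoint union of the ranges of $W_1$ and $(W_1,W_2)$. Put
$$\sigma=(d_1,d_2),\quad \sigma\beta=(f_1,f_2),\quad \sigma\alpha=\Big(\int\lambda_2\,dw_2,\ \ d_2\,E(Y\mid W_1,W_2,D_1=D_2=1)\Big).$$
Then $\int\lambda_1\,dw_1$ is the g-formula. Here $K_0=K_2=0$ and $K_1^2=0$. Lemma 1 recovers the sequential robustness of [4, 5].

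**Diagonal feedback: the Plackett functional.** Let $O=(Z,Y_1,Y_2)$ with binary $Y_j$, and put $r_j(z)=E(Y_j\mid Z=z)$. Fix $\theta>0$. Let $(\pi_{ij}(z))$ be the $2\times2$ probability table with margins $r_1(z),r_2(z)$ and odds ratio $\theta$, and set
$$\chi=E\,\pi_{11}(Z).$$
This coupling is due to Plackett [15] and is used in sensitivity analysis for potential outcomes [16]. With $f_Z$ the density of $Z$, put
$$\sigma=f_Z\pi_{00},\qquad \alpha=\pi_{10}/\pi_{00},\qquad \beta=\pi_{01}/\pi_{00}.$$
These baseline odds are familiar from odds ratio models [17]. They index the two rulings of the surface of constant odds ratio [18]. We have $\theta\lambda=f_Z\pi_{11}$, so
$$\sigma=f_Z(1-r_1-r_2)+\theta\lambda,\quad \sigma\alpha=f_Zr_1-\theta\lambda,\quad \sigma\beta=f_Zr_2-\theta\lambda,\quad \chi=\theta\!\int\!\lambda\,d\mu.$$
This is a rank-one system. By Lemma 1, $\chi$ is pointwise doubly robust in $(\alpha,\beta)$, with
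$$\phi=\theta\,\frac{\beta Y_1+\alpha Y_2-\alpha\beta(1-Y_1-Y_2)}{1+\theta(\alpha+\beta+\alpha\beta)}.$$

**Proposition 4.** Let $\theta\neq1$. Suppose $\mathcal M$ contains a law $p_0$ under which $Y_1,Y_2$ are independent fair coins, independent of $Z$. Then the Plackett functional has no admissible mixed bias triplet, for any choice of covariate.

*Proof.* Solving the odds ratio equation gives
$$\pi_{11}=\frac{1+(\theta-1)(r_1+r_2)-\sqrt\Delta}{2(\theta-1)},\qquad \Delta=\{1+(\theta-1)(r_1+r_2)\}^2-4\theta(\theta-1)r_1r_2.$$
Consider the line $p_t=p_0\{1+2t(2Y_1-1)\pm2t(2Y_2-1)\}$, on which $(r_1,r_2)=(\frac12+t,\frac12\pm t)$. For $\theta>1$, the minus sign gives $\Delta=\theta+4\theta(\theta-1)t^2$. For $\theta<1$, the plus sign gives $\Delta=\theta+4(1-\theta)t^2$. In both cases $\Delta$ has simple nonreal zeros.

If an admissible triplet existed, $\chi(p_t)$ would be an affine function minus (23). Since $T_q$ is real and bounded, (23) is holomorphic on the union of $\mathbb C\setminus\mathbb R$ and a disc around 0. So $\Delta$ would have a holomorphic square root on this connected set. That is impossible at a simple zero. ∎

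## 7. Arbitrary rate doubly robust estimators

We now allow every estimator and use the usual product of $L^2$ rates.

Let $O=(Z,Y)$, with $Z\in[0,1]^d$ and $Y$ in a bounded Borel set $\mathcal Y\subset\mathbb R^m$. Let $F,a,b$ be smooth real functions near an interior point $r_0$ of the convex hull of $\mathcal Y$. Put
$$r_P(z)=E_P(Y\mid Z=z),\qquad \chi(P)=E_PF(r_P(Z)),\qquad a_P=a\circ r_P,\qquad b_P=b\circ r_P.$$

Following the framework of [12], call $\chi$ *rate doubly robustly estimable on $\mathcal U$* if the following holds. For all functions $\hat a_n,\hat b_n$ and all positive $\epsilon_n,\delta_n\to0$ with $\epsilon_n\delta_n=o(n^{-1/2})$, there are estimators $\hat\chi_n$ such that $\hat\chi_n-\chi(P)=O_P(n^{-1/2})$ uniformly over
$$\big\{P:\ r_P(Z)\in\mathcal U\text{ a.s.},\ \ \|a_P-\hat a_n\|_{L^2(P)}\le\epsilon_n,\ \ \|b_P-\hat b_n\|_{L^2(P)}\le\delta_n\big\}.$$
The estimators may depend on $\hat a_n,\hat b_n,\epsilon_n,\delta_n$.

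**Theorem 3.** Suppose that, at $r_0$, the gradients of $a$ and $b$ are linearly independent and $d^2F\ne0$. Then $\chi$ is rate doubly robustly estimable on some neighbourhood of $r_0$ if and only if, near $r_0$,
$$F=\ell+\frac{u_1u_2}{\tau},\qquad \tau=\tfrac12\Big(s+\sqrt{s^2+4\kappa u_1u_2}\Big),\tag{25}$$
and $u_1/\tau$, $u_2/\tau$ are smooth functions of $a$, $b$ respectively, with nonzero derivatives. Here $\kappa$ is a constant, and $\ell,s,u_1,u_2$ are affine functions with $s(r_0)=1$ and $u_1(r_0)=u_2(r_0)=0$.

For $\kappa=0$, these are parameters of the type in [2]. In all cases the graph of $F$ lies in the quadric
$$\kappa(F-\ell)^2+s(F-\ell)=u_1u_2.$$
Hence, for example, neither $F=r_1^2r_2$ nor $F=\operatorname{logit}r_1-\operatorname{logit}r_2$ admits a rate doubly robust estimator for *any* pair $a,b$ with independent gradients.

*Proof of sufficiency.* Put $\alpha=u_1/\tau$ and $\beta=u_2/\tau$. Since $\tau=s+\kappa\tau\alpha\beta$, these form a scalar rank-one system with $\sigma=\tau$, $K_0=\kappa$ and $K_1=K_2=0$.

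Choose $\mathcal U$ so small that $(a,b)(\mathcal U)$ lies in a compact rectangle on which the reparametrizations are Lipschitz and $|\kappa\alpha\beta|\le\frac12$. Clip $(\hat a_n,\hat b_n)$ to this rectangle, which does not increase their errors. Let $\hat\alpha,\hat\beta$ be their transforms, and set
$$\hat\chi_n=\mathbb P_n\left[\ell(Y)+\frac{\hat\beta(Z)u_1(Y)+\hat\alpha(Z)u_2(Y)-\hat\alpha(Z)\hat\beta(Z)s(Y)}{1+\kappa\hat\alpha(Z)\hat\beta(Z)}\right].$$
The summands are uniformly bounded, so the variance is $O(1/n)$. By the algebraic identity (6), the bias is
$$-E_P\left[\frac{\tau\,(\hat\alpha-\alpha)(\hat\beta-\beta)}{1+\kappa\hat\alpha\hat\beta}\right]=O(\epsilon_n\delta_n),$$
where $\tau,\alpha,\beta$ are evaluated at $r_P(Z)$.

*Proof of necessity.* Shrink $\mathcal U$ so that the hypotheses at $r_0$ hold throughout it, and fix $r\in\mathcal U$. We begin with a mixture argument of the kind used in [19, 12, 13].

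**Claim.** Let $\epsilon_n,\delta_n$ be as above. Let $\pi_n,\pi_n'$ be finitely supported probability measures with the same mean. Suppose their supports shrink to $r$ and lie in
$$\{|a-a(r)|\le\epsilon_n,\ |b-b(r)|\le\delta_n\}.$$
Then $\int F\,d(\pi_n-\pi_n')=O(n^{-1/2})$.

Since $r$ is interior to the convex hull of $\mathcal Y$, there is a finitely supported law $G_r$ on $\mathcal Y$ with mean $r$ and nonsingular covariance $\Sigma$. For $r'$ near $r$, the law
$$dG_{r'}(y)=\{1+(r'-r)^\top\Sigma^{-1}(y-r)\}\,dG_r(y)$$
has mean $r'$ and is affine in $r'$.

Let $h$ be a 1-periodic step function whose distribution over one period is $\pi_n$. Let $Z$ be uniform, and split its first coordinate into $N=n^3$ equal bins. On bin $i$, give $Y$ the conditional law $G_{h(Nz_1+\vartheta_i)}$, where the $\vartheta_i$ are independent and uniform on $[0,1]$.

Every resulting $P$ satisfies the constraints with $\hat a_n=a(r)$ and $\hat b_n=b(r)$, and has $\chi(P)=\int F\,d\pi_n$ exactly. Under the mixture over $\vartheta$, given covariates in distinct bins, the $Y_i$ are independent with law $G_{\bar r}$, where $\bar r$ is the mean of $\pi_n$.

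The same holds for $\pi_n'$. So the two mixtures are within $n^2/N=1/n$ in total variation. If the Claim failed, $\hat\chi_n$ would distinguish them along a subsequence with error probability tending to zero. This proves the Claim.

**Verification of (H1).** Let $a_v=0$ at $r$, and put $t=n^{-1/5}$. Let $\pi_n$ be uniform on $\{r-tv,r+tv\}$, and let $\pi_n'$ be the point mass at $r$. We may take $\epsilon_n=Ct^2$ and $\delta_n=Ct$, whose product is $O(n^{-3/5})$. Since
$$\int F\,d(\pi_n-\pi_n')=\tfrac12n^{-2/5}\{F_{vv}+o(1)\},$$
the Claim forces $F_{vv}=0$. The same holds when $b_v=0$. As in Section 3, $F_{xy}=w\,g(x,y)$ throughout $\mathcal U$. The scalar $w$ is nonzero because $d^2F\neq0$.

**Verification of (H2).** We first show that, near $r$, $F$ agrees with an affine function on the level set $\{a=a(r)\}$. Suppose not. Then for each $j$ there are points $r^{(i)}$ of the level set within $1/j$ of $r$, and numbers $c_i$, with
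$$\sum c_i=0,\qquad \sum c_ir^{(i)}=0,\qquad \sum c_iF(r^{(i)})\ne0.$$
The normalized positive and negative parts of $(c_i)$ are probability measures with equal means and different integrals of $F$. Let $j(n)\to\infty$ so slowly that $\sqrt n$ times the difference is unbounded. This contradicts the Claim with $\epsilon_n=1/n$ and $\delta_n=C/j(n)$.

So, on the level set near $r$, we have $dF=d\ell_0+\gamma\,da$, with $\ell_0$ affine and $\gamma$ smooth. Differentiating along a tangent vector $v$ gives
$$F_{vy}=\gamma_va_y+\gamma a_{vy}\qquad\text{for all }y.$$
For tangent $y$, (H1) reduces this to $\gamma a_{vy}=0$.

Suppose $d^2a$ were nonzero on the tangent space at $r$. It would then be nonzero on nearby tangent spaces, so $\gamma$ would vanish near $r$. This would give $F_{vy}=0$ for all tangent $v$ and all $y$, contradicting $F_{fe}=w\neq0$. Hence $d^2a$ vanishes on $\ker da\times\ker da$. With the mirror statement, this is (H2) for $\mathcal E=\mathbb R$.

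**Conclusion.** Proposition 3 gives (3), with real constants $K_j$ and $\omega\ne0$. Put
$$s=L_0-K_2L_1-K_1L_2,\qquad u_1=\omega L_1,\qquad u_2=L_2,$$
$$\kappa=(K_0-K_1K_2)/\omega,\qquad \tau=\sigma(1-K_2\alpha)(1-K_1\beta).$$
By (3), $L_1=\sigma\alpha(1-K_1\beta)$ and $L_2=\sigma\beta(1-K_2\alpha)$. Therefore $u_1u_2=\omega\lambda\tau$. Expanding $\tau$ by (3) also gives $\tau=s+\kappa\omega\lambda$. Hence $\tau^2=s\tau+\kappa u_1u_2$ with $\tau(r_0)=1$, which is (25).

Finally, $u_1/\tau=\omega\alpha/(1-K_2\alpha)$ and $u_2/\tau=\beta/(1-K_1\beta)$ are smooth functions of $a$ and $b$ with nonzero derivatives. ∎
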